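\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}

\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\res}{{\restriction}}

\title[Decomposable ultrafilters at limit cardinals]
{Decomposable ultrafilters at limit cardinals: a negative solution to Lipparini's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lipparini proved that an ultrafilter which is decomposable at all
sufficiently large regular cardinals below a singular $\lambda$ is
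$\lambda$- or $\lambda^+$-decomposable. He asked whether unboundedly many
cardinals suffice. We show that they do not.

\begin{theorem}\label{abst}
If the existence of a Woodin cardinal is consistent, then so is the following.
There are a singular strong limit cardinal $\lambda$ and a countably complete
ultrafilter which is $\kappa$-decomposable for arbitrarily large regular
$\kappa<\lambda$, but is neither $\lambda$-decomposable nor
$\lambda^+$-decomposable.
\end{theorem}

The cofinality of $\lambda$ can be prescribed (Theorem \ref{main}). For regular
$\lambda$, a counterexample is equiconsistent with a measurable cardinal
(Theorem \ref{regular}). We draw consequences for topological spaces and for
logics (Corollaries \ref{top} and \ref{log}).
\end{abstract}

\maketitle

Let $D$ be an ultrafilter over a set $S$, and let $\lambda$ be an infinite
cardinal. A function $f:S\to\lambda$ is a \emph{$\lambda$-decomposition} of $D$
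if its image on every member of $D$ has cardinality $\lambda$. When such a
function exists, $D$ is \emph{$\lambda$-decomposable}. The set of all such
$\lambda$ is the \emph{decomposability spectrum} $K_D$. We say that $D$ is
\emph{$(\mu,\lambda)$-regular} if it has $\lambda$ members any $\mu$ of which
have empty intersection.

Lipparini \cite{L1,L2} posed the following problem: \emph{if $\lambda$ is a
limit cardinal and $K_D\cap\lambda$ is unbounded in $\lambda$, must $\lambda$ or
$\lambda^+$ belong to $K_D$?} The main theorem of \cite{L2} gives this
conclusion when $\lambda$ is singular and $K_D$ contains every sufficiently
large regular cardinal below $\lambda$. If $\cf\lambda>\omega$, it is enough
that $\{\kappa<\lambda\mid\kappa^+\in K_D\}$ be stationary.

Some other positive results are known for singular $\lambda$. Prikry \cite{P2}
showed that the answer is affirmative if $\cf\lambda=\omega$ and $D$ is
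countably incomplete. By \cite[Theorem 5.1]{L3}, if $K_D\cap\lambda$ is
unbounded then $K_D$ meets $[\lambda,\lambda^{\cf\lambda}]$. So the Singular
Cardinal Hypothesis must fail at a singular strong limit counterexample.
Usuba \cite{Us} proved that $\lambda\in K_D$ whenever $\lambda^+$ and
$\cf\lambda$ are in $K_D$. Hence, under Lipparini's hypothesis, $\lambda\in K_D$
if and only if $\cf\lambda\in K_D$. As far as we know, the problem itself has
remained open.

We solve it negatively, relative to large cardinals. Our results show that
three natural strengthenings of Lipparini's theorem are not provable in ZFC.
For no cofinality can ``all sufficiently large'' be replaced by ``arbitrarily
large'' (Theorem \ref{main}). In the stationary version, $\kappa^+$ cannot be
replaced by $\kappa$ (Corollary \ref{stat}). Finally, ``singular'' cannot be
replaced by ``limit'' (Theorem \ref{regular}).

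Here is the idea of the main construction. Let $\theta$ be measurable, and let
the $e_\gamma$ be extender embeddings with critical points below $\theta$. The
ordinal $e_\gamma(\theta)$ has cofinality $\theta$. So a measure on $\theta$
looks $e_\gamma(\theta)$-decomposable to a suitable inner model in which
$e_\gamma(\theta)$ is regular, while regular cardinals of that model with other
true cofinalities give gaps in the spectrum. We need a single model of ZFC which
does this for all $\gamma$. The decompositions will be built from generic left
inverses of the maps $e_\gamma\res\theta$. Adding these destroys the
measurability of $\theta$, and we replace the measure by a limit of generic
measures along a descending chain of models.

The use of intersections of ultrapowers goes back to Bukovsk\'y \cite{Bu} and
Dehornoy \cite{De}. The closest construction we know is Hayut's version for
extenders \cite{Ha}, which builds on work of Merimovich. Altering a transferred
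generic along the range of an embedding is an idea of Woodin (see \cite{Cu}).
Overlapping extenders of increasing strength were used by Gitik \cite{Gi} to
deal with arbitrary cofinalities. For standard facts on ultrapowers, extenders
and lifting embeddings we refer to \cite{Cu,Ka}.

We shall use the following known facts about ultrafilters.

\begin{properties}\label{fact}
(a) If $\lambda\in K_D$ then $\cf\lambda\in K_D$. A regular $\lambda$ is in
$K_D$ if and only if $D$ is $(\lambda,\lambda)$-regular.

(b) \cite{CC,KP} Suppose that $\lambda^+\in K_D$. If $\lambda$ is regular, then
$\lambda\in K_D$. If $\lambda$ is singular and $\cf\lambda\notin K_D$, then
$K_D$ contains all sufficiently large regular cardinals below $\lambda$.

(c) \cite{L2} For singular $\lambda$, the ultrafilter $D$ is
$(\lambda,\lambda)$-regular if and only if $\cf\lambda\in K_D$ or
$\lambda^+\in K_D$.

(d) \cite{Do} If there is no inner model with a measurable cardinal, then every
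$K_D$ is an initial segment of the infinite cardinals.
\end{properties}

We begin with a combinatorial tool. When an inaccessible cardinal $\kappa$ is
understood, a set is \emph{small} if it has cardinality at most $\kappa$. A
family $\KK$ of small sets is \emph{Kurepa} if, for every small $d$, there are
at most $\kappa$ \emph{traces} $k\cap d$ with $k\in\KK$. It \emph{covers} $d$ if
some member contains $d$. It is \emph{cofinal on $A$} if it consists of subsets
of $A$ and covers every small subset of $A$. For countable sets, the next result
is due to Todorcevic (see \cite{To}). We include a proof of the version we need.

\begin{proposition}\label{kurepa}
Assume GCH. Suppose that $\kappa$ is inaccessible and that $\square_\rho$ holds
for every singular $\rho$ of cofinality $\kappa$. Then there is a cofinal Kurepa
family on every set.
\end{proposition}

\begin{proof}
By a \emph{ring} we mean a nonempty family of small sets closed under
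differences and under unions of fewer than $\kappa$ members. Since
$\kappa^{<\kappa}=\kappa$, the ring generated by at most $\kappa$ Kurepa families
is Kurepa. The intersection of two rings cofinal on $B$ is cofinal on $B$, as one
sees by alternating between them $\omega$ times.

For a ring $\RR$, let $\RR'$ consist of the small sets $k$ such that
$k\cap x\in\RR$ for all $x\in\RR$. It contains $\RR$ and is closed under the
ring operations. A ring $\mathcal S$ \emph{extends} $\RR$ if
$\RR\subseteq\mathcal S\subseteq\RR'$. This relation is transitive, and the ring
generated by a chain of extensions extends each member of the chain.

\smallskip
\emph{Claim. If $\RR$ is a Kurepa ring and $d$ is small, then there is
$k\in\RR'$ with $d\subseteq k\subseteq d\cup\bigcup\RR$.}
\smallskip

Choose at most $\kappa$ members of $\RR$ realizing all traces on $d$, and let
$d^*$ be their union together with $d$. Let $x_\zeta\in\RR$ $(\zeta<\kappa)$
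realize all traces on $d^*$, and put
$w_\zeta=x_\zeta\setminus\bigcup_{\xi<\zeta}x_\xi$. Choose $y_\zeta\in\RR$ with
$d\cap w_\zeta\subseteq y_\zeta\subseteq d^*$, and let
$k=d\cup\bigcup_\zeta(y_\zeta\cap w_\zeta)$. Then $k\subseteq d^*$, and
$k\cap w_\zeta=y_\zeta\cap w_\zeta\in\RR$. If $x\in\RR$, then
$x\cap d^*=x_\zeta\cap d^*$ for some $\zeta$. Hence
$k\cap x=x\cap\bigcup_{\xi\le\zeta}(k\cap w_\xi)\in\RR$, which proves the Claim.

We now find a cofinal Kurepa family on each cardinal $\rho$, by induction. We may
suppose $\rho>\kappa$. Call $B$ \emph{closed for $\RR$} if
$\RR'\cap\mathcal P(B)$ is cofinal on $B$. If also $|B|<\rho$, we can intersect
this ring with a cofinal Kurepa ring on $B$. This gives the following.

\smallskip
$(\dagger)$ Let $\RR$ be a Kurepa ring, and consider at most $\kappa$ sets $B$,
each closed for $\RR$ and of cardinality $<\rho$. Then $\RR$, together with
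suitable subsets of these sets, generates a Kurepa ring which extends $\RR$ and
covers every small subset of every $B$.
\smallskip

We build a chain of extensions $\RR_\delta$, starting from $\{\emptyset\}$ and
using $(\dagger)$ at successor steps. At a limit $\delta$ we take the ring
generated by the union. It is Kurepa if $\cf\delta\le\kappa$. If
$\cf\delta>\kappa$, it is enough to check the following.

\smallskip
$(\ddagger)$ For each small $d$ there is $\delta'<\delta$ such that
$\RR_{\delta'}$ covers $k\cap d$ for all $k\in\RR_\delta$.
\smallskip

\noindent Indeed, if $k\cap d\subseteq x\in\RR_{\delta'}$, then $k\cap d$ is the
trace of $k\cap x\in\RR_{\delta'}$.

Suppose first that $\cf\rho\ne\kappa$. We build
$\RR_\delta\subseteq\mathcal P(\delta)$ for $\delta\le\rho$. At successor steps
we use $B=\delta+1$, which is closed for $\RR_\delta$ by the Claim. Condition
$(\ddagger)$ holds because $d\cap\delta$ is bounded in $\delta$. Every small
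subset of $\rho$ is a union of fewer than $\kappa$ bounded sets, so $\RR_\rho$ is
cofinal on $\rho$.

Suppose now that $\cf\rho=\kappa$. Let $(d_\delta)_{\delta<\rho^+}$ list the
small subsets of $\rho$. Let $(\rho_\zeta)_{\zeta<\kappa}$ be infinite cardinals
increasing to $\rho$, with $\rho_\zeta^\kappa=\rho_\zeta$. Fix a
$\square_\rho$-sequence $(C_\delta)$ whose members have order type $<\rho$, as we
may since $\rho$ is singular. Along with $\RR_\delta$ $(\delta<\rho^+)$ we build
sets $B_{\delta,\zeta}\subseteq\rho$ such that:
\begin{enumerate}
\item[(i)] $|B_{\delta,\zeta}|\le\rho_\zeta$, and $B_{\delta,\zeta}$ increases
with $\zeta<\kappa$;
\item[(ii)] every member of $\RR_\delta$ is contained in some
$B_{\delta,\zeta}$;
\item[(iii)] if $\delta'<\delta$, then
$B_{\delta',\zeta}\subseteq B_{\delta,\zeta}$ for all large $\zeta$.
\end{enumerate}
Let $B_{0,\zeta}=\emptyset$. By the Claim and $\rho_\zeta^\kappa=\rho_\zeta$, we
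can choose sets $B_{\delta+1,\zeta}\supseteq B_{\delta,\zeta}\cup d_\delta$ which
satisfy (i) and are closed for $\RR_\delta$. Apply $(\dagger)$ to them to get
$\RR_{\delta+1}$. For limit $\delta$, let
$B_{\delta,\zeta}=\bigcup_{\varepsilon\in C_\delta}B_{\varepsilon,\zeta}$ if
$\otp C_\delta\le\rho_\zeta$, and let $B_{\delta,\zeta}=\emptyset$ otherwise.
Conditions (i)--(iii) are preserved.

If $\cf\delta>\kappa$ and $d$ is small, take a sufficiently large limit point
$\varepsilon$ of $C_\delta$. Since $C_\varepsilon=C_\delta\cap\varepsilon$, we
have $d\cap B_{\delta,\zeta}\subseteq B_{\varepsilon,\zeta}$ for all $\zeta$. By
(ii), $(\ddagger)$ holds with $\delta'=\varepsilon+1$. Finally,
$\RR_{\delta+1}$ covers $d_\delta$. So $(\ddagger)$ also holds at $\rho^+$, and
$\RR_{\rho^+}$ is cofinal on $\rho$.
\end{proof}

From here to the end of the proof of Theorem \ref{main}, we assume GCH and
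$\square_\rho$ for every singular $\rho$, and we fix cardinals
\[
\nu<\sigma<\kappa_0<\kappa_1<\dots<\kappa_\gamma<\dots<\theta
\qquad(\gamma<\nu).
\]
Here $\nu$ is infinite and regular, $\sigma$ and $\theta$ are measurable, and
every $\kappa_\gamma$ is strong. Let $U$ and $W$ be normal measures on $\sigma$
and $\theta$, respectively, and put $\mu=(\sup_\gamma\kappa_\gamma)^{++}$.

The letter $s$ always denotes a finite subset of $\sigma$, and $\ba$ denotes a
member of ${}^s\theta$. Let $W^s$ be the Fubini power of $W$ on ${}^s\theta$. Its
members are the sets which contain all increasing functions from $s$ into some
member of $W$. Write $j_s$ for the ultrapower embedding, and $[F]_s$ for the
element represented by $F$. The direct limit of these ultrapowers is the
$\sigma$-th iterated ultrapower $j_*:V\to M_*$. Write $[F]$ for the element of
$M_*$ represented by $F$.

Rowbottom's theorem and the Erd\H os--Rado canonization argument give the
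following standard fact. Every $x\in M_*$ is represented on a least finite set
$\supp x\subseteq\sigma$, by a function which is one-to-one on a member of
$W^{\supp x}$. The elements with support contained in $s$ form an elementary
submodel of $M_*$. This submodel contains each of its subsets of cardinality
$<\theta$, and it includes each of its members of $M_*$-cardinality $<\theta$.

Let $I=j_*(\theta)$, so that $I<\theta^{++}$. For $A\subseteq\sigma$ put
$I_A=\{\xi\in I\mid\supp\xi\subseteq A\}$. Let $\iota_s:j_s(\theta)\to I_s$ be
the bijection $[F]_s\mapsto[F]$.

Let $\CC_\gamma$ be the poset of partial functions from $I$ to
$V_{\kappa_\gamma}$ of cardinality at most $\kappa_\gamma$. The full product
$\prod_{\gamma<\nu}\CC_\gamma$ is $\kappa_0^+$-closed and has the $\mu$-chain
condition. Let $G=(G_\gamma)_{\gamma<\nu}$ be generic for it, where
$G_\gamma:I\to V_{\kappa_\gamma}$. Put
\[
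g_\gamma=G_\gamma\circ\iota_\emptyset:\theta\to V_{\kappa_\gamma},
\qquad g=(g_\gamma)_{\gamma<\nu}.
\]
Subscripts such as ${<}\gamma$ and ${>}\gamma$ denote the corresponding parts of
products and sequences. Note that $U$ is still a $\sigma$-complete ultrafilter in
$V[G]$. For $y<\sigma$ let
\[
V^y=V[(G_\gamma\res I_{[y,\sigma)})_{\gamma<\nu}].
\]
These models decrease with $y$, and they all contain $g$.

The embedding $j_s$ sends the poset adding $g$ to the same poset with
$j_s(\theta)$ in place of $\theta$. It acts pointwise on conditions, and
$\iota_s\circ j_s\res\theta=\iota_\emptyset$. Hence $j_s$ lifts to $V[g]$, with
\[
j_s(g_\gamma)=G_\gamma\circ\iota_s.
\]
The system of these liftings for $s\subseteq[y,\sigma)$ is definable in $V^y$.

Similarly, let $j$ be the ultrapower embedding by $W$. For $y<\sigma$ there is a
bijection $\iota^y:j(I_{(y,\sigma)})\to I_{[y,\sigma)}$. It sends
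$[\alpha\mapsto[F_\alpha]]_W$ to $[F]$, where $F(\alpha,\ba)=F_\alpha(\ba)$ and
the variable $\alpha$ has index $y$. We have $\iota^y(j(\xi))=\xi$. So $j$ lifts
to an elementary embedding $j^y$ with domain $V^{y+1}$, which sends
$G_\gamma\res I_{(y,\sigma)}$ to $G_\gamma\circ\iota^y$. Moreover,
\begin{equation}\label{comp}
j^y(j_s(x))=j_{\{y\}\cup s}(x)\qquad(x\in V[g],\ s\subseteq(y,\sigma)).
\end{equation}
Indeed, the two sides agree on $V$ by Fubini. They agree on $g$ because
$\iota^y\circ j(\iota_s)=\iota_{\{y\}\cup s}$.

For the next four statements, fix $\gamma<\nu$, put $\kappa=\kappa_\gamma$, and
let $\chi\ge\theta^{++}$ be regular. Since $\kappa$ is strong, there is an
extender embedding $e:V\to N$ with critical point $\kappa$ such that
\[
H(\chi)\subseteq e(V_\kappa),\qquad
N=\{e(u)(a)\mid u:V_\kappa\to V,\ a\in H(\chi)\}.
\]
We use these standard consequences. The model $N$ is closed under
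$\kappa$-sequences, and $e$ is continuous at every regular cardinal above
$\kappa$. If $\rho\ge\kappa$, then every subset of $e(A)$ which has cardinality at
most $e(\rho)$ in $N$ is contained in $e(d)$, for some $d\subseteq A$ with
$|d|\le\rho$. Since $\CC_{\ge\gamma}$ is $\kappa^+$-closed, $e$ lifts to
$V[G_{\ge\gamma}]$. For $\beta\ge\gamma$, the function $e(G_\beta)$ is the union
of the images of the conditions contained in $G_\beta$, and likewise for
$e(g_\beta)$. In particular, $e(g_\beta)\in V[g_\beta]$.

\begin{lemma}\label{internal}
The restriction $j_s\res N$ is the ultrapower embedding of $N$ by the Fubini
product $W^s\otimes e(W^s)\in N$. In that ultrapower, a function $F\in N$
represents $[\ba\mapsto F(\ba,e(\ba))]_s$.
\end{lemma}

\begin{proof}
We work in $V$. Any function from ${}^s\theta$ to $N$ can be written as
$\ba\mapsto e(u_\ba)(a_\ba)$, where $(a_\ba)_\ba\in H(\chi)$. Put
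$\vec u=(u_\ba)_\ba$ and $F(\ba,\bar\beta)=e(\vec u)_{\bar\beta}(a_\ba)$. Then
$F\in N$, and the given function is $\ba\mapsto F(\ba,e(\ba))$.

Now let $X\subseteq{}^s\theta\times{}^se(\theta)$ be in $N$. Its sections $X_\ba$
all belong to $e(d)$, for some small $d\subseteq\mathcal P({}^s\theta)$. Choose
$B\in W^s$ which is contained in, or disjoint from, each member of $d$. For
$\ba\in B$ we have $e(\ba)\in X_\ba$ if and only if $X_\ba\in e(W^s)$. So
$\{\ba\mid(\ba,e(\ba))\in X\}\in W^s$ if and only if
$X\in W^s\otimes e(W^s)$. The two ultrapowers are therefore isomorphic as stated.
\end{proof}

By Proposition \ref{kurepa}, fix in $V$ a cofinal Kurepa family $\KK$ on $\theta$
which contains all singletons. Well-order it with the singletons first. Let
$\KK^*=j_*(\KK)$, with the image ordering. It is a family of small subsets of
$I$. Define
\begin{align*}
\pi(\eta)&=\text{the first $k\in\KK$ with }\eta\in e(k)&&(\eta<e(\theta)),\\
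\pi^*(\eta)&=\text{the first $k\in\KK^*$ with }\eta\in e(k)&&(\eta\in e(I)).
\end{align*}
Thus $\pi(e(\alpha))=\{\alpha\}$. For $\eta\in e(I)$, and for functions
$F:{}^se(\theta)\to e(\theta)$ in $N$, the notations $\supp\eta$ and $[F]$ refer
to the images under $e$ of the operations defined above.

For each $k\in\KK^*$ fix a one-to-one function
$r(k):{}^{\supp k}\theta\to V_\theta$ which represents $k$. To obtain it, take a
representative which is one-to-one on a large set, and use distinct values
outside $\KK$ elsewhere. Put $r_\eta=r(\pi^*(\eta))$.

\begin{lemma}\label{cover}
The following hold in $V$.

(a) The family $\KK^*$ is Kurepa.

(b) For every $\eta\in e(I)$, the set $\pi^*(\eta)$ is defined and has support
$\supp\eta$. If $d\subseteq I$ is small, then $\pi^*$ takes at most $\kappa$
values on $e(d)$.

(c) Let $d$ be a small set of functions from ${}^s\theta$ to $\theta$. Then, for
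$W^s$-almost all $\ba$,
\[
\pi(F(e(\ba)))=r_{[F]}(\ba\res\supp[F])\quad\text{for all }F\in e(d).
\]
\end{lemma}

\begin{proof}
(a) A small $d\subseteq I$ is the union of the $\sigma$ sets
$d\cap I_s\in M_*$. By elementarity there are at most $\kappa$ traces on each of
them, and $\kappa^\sigma=\kappa$.

(b) Let $s=\supp\eta$. Then $\eta\in e(d)$ for some small $d\subseteq I_s$. Since
$d\in M_*$, the family $\KK^*$ covers $d$, so $k=\pi^*(\eta)$ exists. Whether
$\eta\in e(k')$ depends only on $k'\cap d$. Hence $k$ is the first member of
$\KK^*$ with trace $k\cap d$ on $d$. Both $d$ and $k\cap d$ have support
contained in $s$, so $\supp k\subseteq s$. Conversely,
$k\subseteq I_{\supp k}$ and $\eta\in e(k)$, so $s\subseteq\supp k$. For an
arbitrary small $d$, each value of $\pi^*$ on $e(d)$ is again the first member
with its trace on $d$. So the last assertion follows from (a).

(c) Put $d^*=\{[F]\mid F\in d\}$ and $d_\ba=\{F(\ba)\mid F\in d\}$. Let
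$(k_\zeta)_{\zeta<\varepsilon}$, where $\varepsilon<\kappa^+$, list in increasing
order the members of $\KK^*$ which are first with their trace on $d^*$. Their
supports are contained in $s$. Put
$k^\ba_\zeta=r(k_\zeta)(\ba\res\supp k_\zeta)$.

By \L o\'s's theorem and $\theta$-completeness, the following holds for almost
all $\ba$. The sequence $(k^\ba_\zeta)_{\zeta<\varepsilon}$ is the corresponding
list for $\KK$ and $d_\ba$, and $F(\ba)\in k_\zeta^\ba$ is equivalent to
$[F]\in k_\zeta$, for all $F\in d$ and all $\zeta$. For such an $\ba$, apply $e$
separately for each $\zeta$. We get
\[
F(e(\ba))\in e(k^\ba_\zeta)\iff[F]\in e(k_\zeta)\qquad(F\in e(d)).
\]
Since $F(e(\ba))\in e(d_\ba)$ and $[F]\in e(d^*)$, the least $\zeta$ for which
these conditions hold satisfies both $\pi(F(e(\ba)))=k^\ba_\zeta$ and
$\pi^*([F])=k_\zeta$.
\end{proof}

For $k\in V_\theta$, let $\varphi_\theta(k,v)=v(k)$ if $v$ is a function with
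domain $V_\theta$, and let $\varphi_\theta(k,v)=\bigcup k$ otherwise. Define
\begin{align*}
h(\eta)&=\varphi_\theta\bigl(\pi(\eta),e(g_\gamma)(\eta)\bigr)
&&(\eta<e(\theta)),\\
H(\eta)(\ba)&=\varphi_\theta\bigl(r_\eta(\ba),e(G_\gamma)(\eta)\bigr)
&&(\eta\in e(I),\ \ba\in{}^{\supp\eta}\theta).
\end{align*}
Then $h\in V[g_\gamma]$. Since
$e(g_\gamma)(e(\alpha))=g_\gamma(\alpha)\in V_\kappa$, we have
\begin{equation}\label{inverse}
h(e(\alpha))=\alpha\qquad(\alpha<\theta).
\end{equation}
Let $\HH$ be the poset, computed in $N$, of partial functions $q$ on $e(I)$ of
cardinality at most $e(\kappa)$ such that each $q(\eta)$ is a function from
${}^{\supp\eta}\theta$ to $e(V_\kappa)$. The next proposition is the central step.

\begin{proposition}\label{generic}
The function $H$ is $\HH$-generic over $N$.
\end{proposition}

\begin{proof}
Let $E=e(u)(a)$ be dense and open in $\HH$, and let $p_0\in\CC_\gamma$. Working
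in $V$, we find $p\supseteq p_0$ which forces that $H$ extends a member of $E$.

For $\bar\theta<\kappa$, let $\HH_{\bar\theta}$ be the poset of small partial
functions $q$ on $I$ with $q(\xi):{}^{\supp\xi}\bar\theta\to V_\kappa$. Thus
$\HH$ is the $\theta$-th term of $e((\HH_{\bar\theta})_{\bar\theta<\kappa})$.
Define $\varphi_{\bar\theta}$ in the same way as $\varphi_\theta$. We shall use
the following observation.

\smallskip
$(*)$ If $r:{}^s\bar\theta\to V_{\bar\theta}$ is one-to-one, then every function
from ${}^s\bar\theta$ to $V_\kappa$ has the form
$\ba\mapsto\varphi_{\bar\theta}(r(\ba),v)$ for some $v\in V_\kappa$.
\smallskip

Take $Y\prec H(\Theta)$, for a large regular $\Theta$, such that $|Y|=\kappa$,
$V_\kappa\subseteq Y$ and ${}^{<\kappa}Y\subseteq Y$. Require also that $Y$
contain $\kappa,u,p_0,I,\KK^*$ and the support function on $I$. Put $d=Y\cap I$.
By Lemma \ref{cover}(b), and because singletons come first, $\pi^*$ takes exactly
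$\kappa$ values on $e(d)$. List them without repetitions as
$(k_\zeta)_{\zeta<\kappa}$. Let $\lhd$ be the well-ordering of $\kappa$ induced by
that of $\KK^*$.

A \emph{guess} is a tuple
$b=(\bar a,\bar\theta,\bar\kappa,\lhd',(\bar r_\zeta)_{\zeta<\bar\kappa})
\in V_\kappa$ with the following properties:
\begin{itemize}
\item $u(\bar a)$ is dense and open in $\HH_{\bar\theta}$, and $\lhd'$
well-orders $\bar\kappa$;
\item every $\xi\in d$ belongs to $k_\zeta$ for some $\zeta<\bar\kappa$;
\item for the $\lhd'$-first such $\zeta$, the function $r^b_\xi=\bar r_\zeta$ is
one-to-one from ${}^{\supp\xi}\bar\theta$ to $V_{\bar\theta}$.
\end{itemize}
Given a guess $b$ and a condition $p\in\CC_\gamma$ with domain contained in $d$,
define $p^b\in\HH_{\bar\theta}$ on the same domain by
\[
p^b(\xi)(\ba)=\varphi_{\bar\theta}(r^b_\xi(\ba),p(\xi)).
\]

If $d'\in Y$ is a small subset of $I$, then $d'\subseteq d$, and all traces of
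$\KK^*$ on $d'$ belong to $Y$, by Lemma \ref{cover}(a). Hence
$(k_\zeta\cap d')_{\zeta<\bar\kappa}\in Y$, and so
$(r^b_\xi)_{\xi\in d'}\in Y$. Consequently, if $p\in Y\cap\CC_\gamma$, then
$p^b\in Y$, and there is $q\in Y\cap u(\bar a)$ extending $p^b$. Apply the same
remark to the domain of $q$, and use $(*)$. We obtain $p_1\in Y\cap\CC_\gamma$
with $p_1\supseteq p$ and $p_1^b=q$.

There are at most $\kappa$ guesses, and $Y$ is closed under shorter sequences.
Treating the guesses one after another, we get a condition $p\supseteq p_0$, with
domain contained in $d$, such that $p^b\in u(\bar a)$ for every guess $b$.

Now apply $e$. The tuple
\[
b^*=(a,\theta,\kappa,\lhd,(r(k_\zeta))_{\zeta<\kappa})
\]
belongs to $H(\chi)$. For $\eta\in e(d)$, the $\lhd$-first $\zeta<\kappa$ with
$\eta\in e(k_\zeta)$ satisfies $k_\zeta=\pi^*(\eta)$. By Lemma \ref{cover}(b),
$b^*$ is therefore a guess in the sense of $N$, and $r_\eta^{b^*}=r_\eta$. Hence
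$e(p)^{b^*}\in E$. If $p\subseteq G_\gamma$, then $e(p)^{b^*}\subseteq H$.
\end{proof}

Put
\[
t=(g_{<\gamma},\,h,\,e(g_{>\gamma}))\in V[g],\qquad
Q=N[G_{<\gamma},H,e(G_{>\gamma})].
\]

\begin{proposition}\label{model}
(a) The model $Q$ is a generic extension of $N$. In $Q$, the cardinals $e(\mu)$
and $e(\theta)$ are regular, and $2^\rho<e(\kappa)$ for every $\rho<e(\kappa)$.

(b) The family $(j_s(t))_{s\in[\sigma]^{<\omega}}$ belongs to $Q$.
\end{proposition}

\begin{proof}
(a) In $N$, the poset $\CC_{<\gamma}\in H(\chi)$ has cardinality $<e(\kappa)$.
The poset $\HH$ is $e(\kappa)^+$-closed and has the $e(\kappa)^{++}$-chain
condition. The poset $e(\CC_{>\gamma})$ is $e(\kappa_{\gamma+1})^+$-closed. Each
of $G_{<\gamma}$, $H$ and $e(G_{>\gamma})$ is generic over $N$ for its poset. By
Easton's lemma, a generic for a $\rho$-c.c.\ poset and a generic for a
$\rho$-closed poset are mutually generic. Applying this twice, we see that the
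triple is generic for the product.

The product has the $e(\mu)$-chain condition, by GCH and the $\Delta$-system
lemma. By Easton's lemma again, every bounded subset of $e(\kappa)$ in $Q$ lies in
$N[G_{<\gamma}]$, where $e(\kappa)$ is inaccessible.

(b) For $\beta<\gamma$ we have $j_s(g_\beta)=G_\beta\circ\iota_s$, and
$(\iota_s)_s\in H(\chi)$. It remains to compute $j_s(h)$, and $j_s(e(g_\beta))$
for $\beta>\gamma$. In this proof, ``almost all'' refers to the
$V[g]$-ultrafilter $\{X\mid[\mathrm{id}]_s\in j_s(X)\}$, which extends $W^s$.

Let $d\in V$ be a small set of functions from ${}^s\theta$ to $\theta$, and let
$\beta\ge\gamma$. Since $j_s(g_\beta)([F]_s)=G_\beta([F])$ and $j_s(d)=j_s[d]$,
almost all $\ba$ satisfy $g_\beta(F(\ba))=G_\beta([F])$ for every $F\in d$. For a
fixed $\ba$, this statement involves only small restrictions of $g_\beta$ and
$G_\beta$, which lie in $V$. Applying $e$ gives
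\[
e(g_\beta)(F(e(\ba)))=e(G_\beta)([F])\qquad(F\in e(d)).
\]
For $\beta=\gamma$, combine this with Lemma \ref{cover}(c). For almost all $\ba$
we get
\[
h(F(e(\ba)))=H([F])(\ba\res\supp[F])\qquad(F\in e(d)).
\]

Now let $\eta<j_s(e(\theta))$. In the ultrapower of Lemma \ref{internal}, $\eta$
is represented by some $F:{}^s\theta\times{}^se(\theta)\to e(\theta)$ in $N$. The
sections $F_\ba=F(\ba,-)$ all belong to $e(d)$, for some small $d$. Therefore
\begin{align*}
j_s(e(g_\beta))(\eta)&=\bigl[\ba\mapsto e(G_\beta)([F_\ba])\bigr]_s,\\
j_s(h)(\eta)&=\bigl[\ba\mapsto H([F_\ba])(\ba\res\supp[F_\ba])\bigr]_s.
\end{align*}
The functions on the right belong to $N$, since they use only a single condition
from $e(G_\beta)$ or from $H$. By Lemma \ref{internal}, $N$ can compute the
elements they represent. So these formulas define $j_s(h)$ and
$j_s(e(g_{>\gamma}))$ in $Q$, uniformly in $s$.
\end{proof}

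We now let $\gamma$ vary. By recursion we choose $\chi_\gamma$ and a
corresponding embedding $e_\gamma:V\to N_\gamma$ with critical point
$\kappa_\gamma$. We write $h_\gamma,t_\gamma,Q_\gamma$ for the objects above, and
put
\[
\theta_\gamma=e_\gamma(\theta),\qquad\mu_\gamma=e_\gamma(\mu).
\]
At the same time we form the linear iteration with models $M_\gamma$ and maps
$i_{\beta,\gamma}$ $(\beta\le\gamma\le\nu)$, writing $i_\gamma=i_{0,\gamma}$. It
is given by $M_0=V$, $M_{\gamma+1}=i_\gamma(N_\gamma)$ and
$i_{\gamma,\gamma+1}=i_\gamma(e_\gamma)$, with direct limits at limit stages. As
usual, the models are well-founded. By elementarity,
\[
i_{\gamma+1}=i_\gamma\circ e_\gamma.
\]
By induction on $\gamma<\nu$, each element of $M_\gamma$ has the form
$i_\gamma(u)(a)$ with $u$ defined on $V_{\kappa_\gamma}$. In fact, finite products
of the $V_{\kappa_\beta}$ for $\beta<\gamma$ suffice as domains.

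Let $\ell_\gamma:\theta_\gamma\to\theta$ agree with $h_\gamma$ where the value of
$h_\gamma$ is an ordinal below $\theta$, and be $0$ elsewhere. Put
\[
\ell^*_\gamma=\bigcup\{i_\gamma(p)\mid p\in V,\ p\subseteq\ell_\gamma,\
|p|\le\kappa_\gamma\}.
\]
Since $\ell_\gamma\in V[g_\gamma]$, its restrictions to ground model sets of
cardinality $\le\kappa_\gamma$ lie in $V$. So $\ell_\gamma^*$ is a function from
$i_{\gamma+1}(\theta)$ to $i_\gamma(\theta)$. By \eqref{inverse}, applied to such
restrictions, it is a left inverse of
$i_{\gamma,\gamma+1}\res i_\gamma(\theta)$.

For $\beta\le\delta\le\nu$, define
$R_{\delta,\beta}:i_\delta(\theta)\to i_\beta(\theta)$ by recursion on $\delta$.
Let $R_{\beta,\beta}$ be the identity, and let
$R_{\delta+1,\beta}=R_{\delta,\beta}\circ\ell^*_\delta$. At a limit $\delta$, use
the first of the following equations as the definition. Both hold by induction:
\begin{equation}\label{retract}
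R_{\delta,\beta}\circ i_{\gamma,\delta}=R_{\gamma,\beta},\qquad
R_{\delta,\beta}=R_{\gamma,\beta}\circ R_{\delta,\gamma}
\qquad(\beta\le\gamma\le\delta).
\end{equation}

It remains to say how $\chi_\gamma$ is chosen. The system
$(R_{\gamma,\beta})_{\beta\le\gamma}$ is defined from $g_{<\gamma}$ and from
objects of $V$ fixed at earlier stages. So it has a canonical name for the poset
adding $g_{<\gamma}$. Take $\chi_\gamma\ge\theta^{++}$ regular and so large that
$H(\chi_\gamma)$ contains this name, the function
$i_\gamma\res V_{\kappa_\gamma+1}$, and the sequence
$(\theta_\beta)_{\beta<\gamma}$. All these choices are made in $V$. In
particular,
\begin{equation}\label{order}
\theta_\beta<e_\gamma(\kappa_\gamma)<\mu_\gamma<\theta_\gamma
\qquad(\beta<\gamma<\nu).
\end{equation}

The model $N_\gamma$ contains $i_\gamma\res V_{\kappa_\gamma+1}$, and it contains
every function of $V$ from $V_{\kappa_\gamma}$ to $N_\gamma$. Hence
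$i_\gamma\res N_\gamma:N_\gamma\to M_{\gamma+1}$ is the ultrapower of $N_\gamma$
by an extender which belongs to $e_\gamma(V_{\kappa_\gamma})$. So this map is
definable in $N_\gamma$, and it fixes $\theta_\gamma$, which is inaccessible
there. Thus $i_{\gamma+1}(\theta)=\theta_\gamma$. Put
\[
\tau=i_\nu(\theta),\qquad f_\gamma=R_{\nu,\gamma+1}:\tau\to\theta_\gamma,
\qquad\vec f=(f_\gamma)_{\gamma<\nu}.
\]
By \eqref{retract},
\begin{equation}\label{unbounded}
f_\gamma(i_\nu(\alpha))=i_\gamma(e_\gamma(\alpha))\ge e_\gamma(\alpha)
\qquad(\alpha<\theta).
\end{equation}

For $y<\sigma$ let
\[
T_\gamma^y=(j_s(t_\gamma))_{s\subseteq[y,\sigma)},\qquad
P^y_\gamma=N_\gamma[T^y_\gamma].
\]
By Lemma \ref{internal}, $j_s(N_\gamma)\subseteq N_\gamma$. So, passing to graphs,
we can regard $T^y_\gamma$ as a subset of an element of $N_\gamma$. By
Proposition \ref{model}, $P^y_\gamma$ is a model of ZFC, and
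\begin{equation}\label{incl}
P^y_\gamma\subseteq Q_\gamma\cap V^y.
\end{equation}

\begin{lemma}\label{common}
The sequence $\vec f$ belongs to $P^y_\gamma$, for all $\gamma<\nu$ and
$y<\sigma$.
\end{lemma}

\begin{proof}
Write $P=P^y_\gamma$. Taking $s=\emptyset$, we see that $t_\gamma\in P$.

Since $g_{<\gamma}\in P$, the choice of $\chi_\gamma$ gives
$(R_{\gamma,\beta})_{\beta\le\gamma}\in P$.

Since $h_\gamma\in P$, we have $\ell_\gamma\in P$. The sets $p$ in the definition
of $\ell^*_\gamma$ belong to $N_\gamma$, and $i_\gamma\res N_\gamma$ is definable
in $N_\gamma$. So $\ell^*_\gamma\in P$.

The iteration from stage $\gamma+1$ onwards is definable in $M_{\gamma+1}$, from
the image of the sequence of extenders. Hence it is definable in $N_\gamma$. The
sequence $(\ell_\beta)_{\beta>\gamma}$ lies in $V[g_{>\gamma}]$. So its image
$(e_\gamma(\ell_\beta))_{\beta>\gamma}$ lies in
$N_\gamma[e_\gamma(g_{>\gamma})]\subseteq P$. For $\beta>\gamma$, consider the
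sets $q\in N_\gamma$ with $q\subseteq e_\gamma(\ell_\beta)$ and
$|q|^{N_\gamma}\le e_\gamma(\kappa_\beta)$. The sets $e_\gamma(p)$, for $p$ as in
the definition of $\ell_\beta^*$, are cofinal among them. Since
$i_\beta=i_{\gamma+1,\beta}\circ i_\gamma\circ e_\gamma$, it follows that
\[
\ell^*_\beta=\bigcup_q i_{\gamma+1,\beta}(i_\gamma(q)).
\]
Thus $(\ell^*_\beta)_{\beta>\gamma}\in P$, and hence
$(R_{\nu,\beta})_{\beta>\gamma}\in P$.

Finally, for $\beta\le\gamma$ we have
$R_{\nu,\beta}=R_{\gamma,\beta}\circ\ell^*_\gamma\circ R_{\nu,\gamma+1}$.
\end{proof}

\begin{theorem}\label{main}
Assume GCH and $\square_\rho$ for every singular $\rho$. Let $\nu$ be an infinite
regular cardinal, and let $\sigma>\nu$ be measurable. Suppose that there are $\nu$
strong cardinals above $\sigma$, with a measurable cardinal above them.

Then some generic extension has an inner model $\MM$ of ZFC, with the same
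$V_{\sigma+2}$ as $V$, in which the following holds. There are a strong limit
cardinal $\lambda>\sigma$ of cofinality $\nu$ and a $\sigma$-complete ultrafilter
$D$ such that:

(a) $D$ is $\kappa$-decomposable for arbitrarily large regular $\kappa<\lambda$;

(b) $K_D\cap[\lambda,\lambda^{+\sigma})=\emptyset$, so in particular $D$ is
neither $\lambda$-decomposable nor $\lambda^+$-decomposable;

(c) $D$ is not $(\lambda,\lambda)$-regular.
\end{theorem}

\begin{proof}
We use the objects constructed above. Let $\vartheta=[i_\nu\res\theta]_W$, an
ordinal below $j(\tau)$. In $V[G]$, define
\begin{align*}
D^*&=\{X\subseteq\tau\mid X\in V^{y+1}\text{ and }\vartheta\in j^y(X)
\text{ for $U$-almost all }y\},\\
D_\gamma&=\{X\subseteq\tau\mid X\in P_\gamma^{y+1}\text{ and }\vartheta\in j^y(X)
\text{ for $U$-almost all }y\}.
\end{align*}
Let $c\in V$ be a subset of $\kappa_0$ which codes $V_{\kappa_0}$. Regarding
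$\vec f$ as a set of triples of ordinals, put
\[
\MM=L[c,\vec f,D^*],\qquad D=D^*\cap\MM.
\]
Then $\MM$ is a model of ZFC, $D\in\MM$, and $\MM$ has the same $V_{\kappa_0}$
as $V$.

\smallskip
\emph{Claim. $\MM\subseteq P^z_\gamma$, for all $\gamma<\nu$ and $z<\sigma$.}
\smallskip

We first show that $D_\gamma\in P^z_\gamma$. Let $z\le y<\sigma$. Each element of
$P_\gamma^{y+1}$ is constructible from a set of ordinals in $N_\gamma$ together
with $T_\gamma^{y+1}$, coded as a set of ordinals by a bijection in $N_\gamma$. So
it has the form $\Phi(b,T_\gamma^{y+1})$, where $\Phi$ is a fixed absolute
operation. Here $b\in N_\gamma$ lists the set of ordinals, the bijection, and a
position in the order of constructibility. By elementarity,
\[
j^y\bigl(\Phi(b,T_\gamma^{y+1})\bigr)=\Phi\bigl(j(b),j^y(T_\gamma^{y+1})\bigr).
\]
A set $Z\in N_\gamma$ of parameters $b$ suffices for all subsets of $\tau$ and all
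$y$. By Lemma \ref{internal}, $j\res Z\in N_\gamma$. By \eqref{comp},
\[
j^y(T^{y+1}_\gamma)=(j_{\{y\}\cup s}(t_\gamma))_{s\subseteq(y,\sigma)}.
\]
Thus both $T^{y+1}_\gamma$ and its image can be read off from $T^z_\gamma$,
uniformly in $y\ge z$. So $P^z_\gamma$ contains the sequence of the sets
$\{X\in P_\gamma^{y+1}\mid X\subseteq\tau,\ \vartheta\in j^y(X)\}$ for $y\ge z$.
It also contains $U$, and hence it contains $D_\gamma$.

By Lemma \ref{common}, it follows that
$L[c,\vec f,D_\gamma]\subseteq\bigcap_zP^z_\gamma$. By \eqref{incl}, the
predicates $D_\gamma$ and $D^*$ agree on this intersection. Induction on the
levels of the constructible hierarchy now gives $\MM=L[c,\vec f,D_\gamma]$. This
proves the Claim.

By the Claim and \eqref{incl}, $\MM$ is contained in every $Q_\gamma$ and in every
$V^y$. By Proposition \ref{model}(a), all the $\theta_\gamma$ and $\mu_\gamma$ are
regular in $\MM$. Every $j^y$ is defined on all of $\MM$ and has critical point
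$\theta$, and $U$ is a $\sigma$-complete ultrafilter in $V[G]$. Therefore $D$ is,
in $\MM$, a $\sigma$-complete ultrafilter over $\tau$.

Let $\delta<\theta_\gamma$ and $X=\{\xi<\tau\mid f_\gamma(\xi)>\delta\}$. Since
$e_\gamma[\theta]$ is cofinal in $\theta_\gamma$, \eqref{unbounded} shows that
$i_\nu(\alpha)\in X$ for all large $\alpha<\theta$. So $\vartheta\in j^y(X)$ for
every $y$, and $X\in D$. Thus $f_\gamma$ is a $\theta_\gamma$-decomposition of $D$
in $\MM$.

Next, let $f:\tau\to\mu_\gamma$ belong to $\MM$. The ordinals
$j(e_\gamma(\delta))$ for $\delta<\mu$ are cofinal in $j(\mu_\gamma)$. So for each
$y<\sigma$ there is $\delta_y<\mu$ with
$j^y(f)(\vartheta)<j(e_\gamma(\delta_y))$. Since $\mu$ is regular in $V[G]$, we
have $\delta=\sup_y\delta_y<\mu$. Then
$\{\xi\mid f(\xi)<e_\gamma(\delta)\}\in D$. Thus $D$ is not
$\mu_\gamma$-decomposable in $\MM$.

By \eqref{order}, we can put
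$\lambda=\sup_\gamma\theta_\gamma=\sup_\gamma\mu_\gamma$. The sequence
$(\theta_\gamma)_{\gamma<\nu}$ is definable from $\vec f$, so $\lambda$ has
cofinality $\nu$ in $\MM$. By Proposition \ref{model}(a), $Q_{\gamma+1}$ contains
no injection of $\theta_{\gamma+1}$ into $\mathcal P(\theta_\gamma)$. Hence
$\lambda$ is a strong limit in $\MM$.

From now on we work in $\MM$. Clause (a) has been proved. Since $D$ is
$\sigma$-complete, $\nu\notin K_D$, so $\lambda\notin K_D$ by Property
\ref{fact}(a). The regular cardinals $\mu_\gamma$ are cofinal in $\lambda$ and lie
outside $K_D$. So $\lambda^+\notin K_D$ by Property \ref{fact}(b). Every limit
cardinal in $(\lambda,\lambda^{+\sigma})$ has cofinality $<\sigma$. Hence clause
(b) follows by induction from Properties \ref{fact}(a) and (b). Clause (c) follows
from Property \ref{fact}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{abst}]
If there is a Woodin cardinal, then there is a Mitchell--Steel inner model with a
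Woodin cardinal $\delta$ \cite{MS}. It satisfies GCH and, by \cite{SZ},
$\square_\rho$ for every $\rho$. Its $V_\delta$ is a model of ZFC with a proper
class of strong cardinals. Theorem \ref{main} applies there, for every infinite
regular $\nu$.
\end{proof}

By Prikry's result, a counterexample of cofinality $\omega$ has to be countably
complete. This is not so for other cofinalities.

\begin{corollary}\label{stat}
Suppose that $\nu>\omega$. Then in $\MM$ there is a countably incomplete
ultrafilter $D'$ such that $K_{D'}\cap\lambda$ is stationary in $\lambda$, but
$\lambda,\lambda^+\notin K_{D'}$. If $\nu=\omega_1$, then $K_{D'}\cap\lambda$
contains a closed unbounded set.
\end{corollary}

\begin{proof}
Work in $\MM$. Let $E$ be a nonprincipal ultrafilter over $\omega$, and let
$D'=E\otimes D$, over $\omega\times\tau$. Suppose that $\rho$ is regular and
uncountable, and that $\rho\notin K_D$. If $f:\omega\times\tau\to\rho$, then each
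$f(n,-)$ is bounded modulo $D$, so $f$ is bounded modulo $D'$. Hence $\nu$ and the
$\mu_\gamma$ are not in $K_{D'}$. By Properties \ref{fact}(a) and (b), neither are
$\lambda$ and $\lambda^+$.

If $\gamma_0<\gamma_1<\dots<\nu$, then $(n,\xi)\mapsto f_{\gamma_n}(\xi)$ is a
$(\sup_n\theta_{\gamma_n})$-decomposition of $D'$. So $K_{D'}$ contains every
limit point of cofinality $\omega$ of $\{\theta_\gamma\mid\gamma<\nu\}$.
\end{proof}

The case of a regular limit cardinal is much easier. The indecomposability part
of the next proof is Prikry's chain condition argument \cite{P1}.

\begin{theorem}\label{regular}
Assume GCH. Let $\theta$ be measurable, and let $\lambda<\theta$ be Mahlo. In some
cofinality-preserving extension there is an ultrafilter $D$ such that $K_D$
consists of $\theta$ and all the infinite cardinals below $\lambda$.

Hence a negative answer to Lipparini's problem at some regular limit cardinal is
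equiconsistent with a measurable cardinal.
\end{theorem}

\begin{proof}
For each infinite cardinal $\rho<\lambda$, add a function $f_\rho:\theta\to\rho$
by conditions of cardinality at most $\rho$, and take the product with Easton
support. By Easton's argument, cofinalities are preserved. Since $\lambda$ is
Mahlo, the product has the $\lambda$-chain condition.

Let $W$ be a normal measure on $\theta$ in $V$. In the extension, consider the
members of $W$ together with the sets $f_\rho^{-1}[\rho\setminus X]$, where
$\rho<\lambda$, $X\subseteq\rho$ and $|X|<\rho$. Finitely many such sets $X$ are
already added by the restrictions of the $f_\rho$ to some $\beta<\theta$. By
genericity above $\beta$, the family has the finite intersection property. Extend
it to an ultrafilter $D$. Then $D$ is uniform over $\theta$, and each $f_\rho$ is
a $\rho$-decomposition of $D$.

Suppose that $\lambda\le\rho<\theta$ and $f:\theta\to\rho$. By the chain
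condition, there is $F:\theta\to[\rho]^{<\lambda}$ in $V$ with
$f(\alpha)\in F(\alpha)$ for all $\alpha$. The function $F$ is constant on a member
of $W$, so $f$ is not a $\rho$-decomposition.

For the last statement, a measurable cardinal is consistent with GCH and has Mahlo
cardinals below it. Conversely, if $K_D\cap\lambda$ is unbounded in $\lambda$, then
the least cardinality of a member of $D$ is an element of $K_D$ which is at least
$\lambda$. Now apply Property \ref{fact}(d).
\end{proof}

We conclude with two applications. A space is
\emph{$[\rho,\rho]$-compact} if each open cover of cardinality $\rho$ has a
subcover of smaller cardinality.

\begin{corollary}\label{top}
In $\MM$ there is a locally compact Hausdorff space $T$ which is not
$[\lambda,\lambda]$-compact, although there are arbitrarily large regular
$\rho<\lambda$ such that every power of $T$ is $[\rho,\rho]$-compact.
\end{corollary}

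\begin{proof}
In $\MM$, choose $\nu$ regular cardinals outside $K_D$ which are cofinal in
$\lambda$. Let $T$ be their disjoint union, each with the order topology. The cover
by their proper initial segments shows that $T$ is not
$[\lambda,\lambda]$-compact.

Every function from $\tau$ to $T$ maps some member of $D$ into a bounded part of a
single summand. So it has a $D$-limit. The same then holds in each power of $T$.
Suppose that some power is not $[\theta_\gamma,\theta_\gamma]$-compact. Then it has
an increasing cover $(O_\delta)_{\delta<\theta_\gamma}$ by proper open subsets.
Choose $x_\delta\notin O_\delta$. A $D$-limit of $\xi\mapsto x_{f_\gamma(\xi)}$
lies in no $O_\delta$, a contradiction.
\end{proof}

Logics and their $[\rho,\rho]$-compactness are understood as in \cite{L2}.

\begin{corollary}\label{log}
In $\MM$ there is a logic, generated by at most two cardinality quantifiers, which
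is $[\rho,\rho]$-compact for arbitrarily large regular $\rho<\lambda$, but is not
$[\lambda,\lambda]$-compact.
\end{corollary}

\begin{proof}
The last theorem of \cite{L2} has the following special case. Suppose that for
each $\rho$ in a set $A$ of infinite cardinals there is a $(\rho,\rho)$-regular
ultrafilter which is not $(\lambda,\lambda)$-regular. Then some logic generated by
at most two cardinality quantifiers is $[\rho,\rho]$-compact for all $\rho\in A$
and is not $[\lambda,\lambda]$-compact. By Theorem \ref{main} and Property
\ref{fact}(a), this applies to $A=\{\theta_\gamma\mid\gamma<\nu\}$.
\end{proof}

We do not know the exact consistency strength of a singular counterexample. In all
our singular examples $\cf\lambda\notin K_D$, and we do not know whether there can
be one with $\cf\lambda\in K_D$.

\end{document}
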